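\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
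\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\title[The relative trace without convexity]{Asymptotics of the relative trace in obstacle scattering without convexity or smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative traces of several obstacles in $\R^d$, $d\geq 2$, and in particular their Casimir energy, are determined by a function $\Xi$ on the upper half-plane, the logarithm of a determinant of boundary layer operators. Fang and Strohmaier found the leading term of $\Xi$ at imaginary infinity for smooth obstacles that are strictly convex near their closest points. We find it for all Lipschitz obstacles that are $C^1$ near these points, with no assumption on curvature or on the set of shortest orbits. It is an explicit integral over pairs of points in the obstacles, and it is the same for Dirichlet and Neumann conditions. For arbitrary compact Dirichlet obstacles we determine the size of $\Xi$ on the imaginary axis up to constant factors, in terms of equilibrium measures. As a consequence, the relative wave trace of smooth obstacles at distance $\delta$ is always singular at $t=2\delta$.
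\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded open set with Lipschitz boundary and connected exterior. Its components $\Omega_1,\dots,\Omega_N$, $N\geq 2$, are the obstacles. We write $\Delta$ for the non-negative Laplacian and $\Delta_0$ for its free realisation in $L^2(\R^d)$. Dirichlet conditions on $\partial\Omega$ give an operator $\Delta_X$, and Dirichlet conditions on $\partial\Omega_j$ alone give $\Delta_{X_j}$. The interaction of the obstacles is measured by the traces of
$$
\mathcal R_f=f(\Delta_X^{1/2})-f(\Delta_0^{1/2})-\sum_{j=1}^N\big(f(\Delta_{X_j}^{1/2})-f(\Delta_0^{1/2})\big).
$$
Hanisch, Strohmaier and Waters \cite{HSW} proved, for a large class of functions $f$, that $\Tr\mathcal R_f$ is a contour integral of $f'$ against a single function $\Xi$. They assumed the boundary to be smooth; for Lipschitz boundaries see \cite{HS}.

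\begin{definition}
For $\Im\lambda>0$ let $Q_\lambda$ be the single layer operator of $\Delta-\lambda^2$ on $\partial\Omega$, and let $\tilde Q_\lambda$ be its block diagonal part with respect to the $\partial\Omega_j$. Then
$$\Xi(\lambda)=\log\det\big(Q_\lambda\tilde Q_\lambda^{-1}\big),$$
where the determinant is taken in $H^{1/2}(\partial\Omega)$ and the branch is the one that tends to zero at $\rmi\infty$. We put $\delta=\min_{i\neq j}\dist(\Omega_i,\Omega_j)$ and denote by $\cB$ the set of points of $\partial\Omega$ that have distance $\delta$ from another obstacle.
\end{definition}

Fang and Strohmaier \cite[Theorem 4.1]{FS} showed that if $\partial\Omega$ is smooth, and strictly convex near $\cB$, then
\begin{equation}\label{FS}
\Xi(\lambda)=-\sum_\gamma|\det(I-P_\gamma)|^{-1/2}\,e^{2\rmi\delta\lambda}+o(e^{-2\delta\Im\lambda})
\end{equation}
as $\lambda\to\infty$ in any sector $\Im\lambda>\epsilon|\lambda|$. The sum runs over the bouncing ball orbits of length $2\delta$ between different obstacles, which we call the \emph{shortest orbits}, and $P_\gamma$ is the linear Poincar\'e map. For smooth obstacles without convexity they obtained the upper bound $O(e^{-2\delta'\Im\lambda})$ for every $\delta'<\delta$. To our knowledge these are still the best results; see the account in \cite{SBS}. For Neumann conditions the corresponding function was constructed recently by Hofmann and Strohmaier \cite{HS}, who proved that it decays exponentially.

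In this paper we remove the convexity assumption and almost all of the smoothness. Write $\lambda=\rmi\kappa$ and $k=\Re\kappa=\Im\lambda$, and define
\begin{equation}\label{J}
J(\kappa)=\kappa^{d+1}\sum_{i<j}\int_{\Omega_i}\int_{\Omega_j}e^{-2\kappa(|x-y|-\delta)}\der y\der x,\qquad c_\delta=\frac{4}{(2\pi\delta)^{d-1}}.
\end{equation}
Our main result, Theorem \ref{main}, states that if $\partial\Omega$ is $C^1$ near $\cB$, then
\begin{equation}\label{intro main}
\Xi(\rmi\kappa)=-c_\delta\,e^{-2\delta\kappa}\big(J(\kappa)+o(J(k))\big)
\end{equation}
in every sector as above. On the imaginary $\lambda$-axis this is an asymptotic equivalence. The shortest orbits may be degenerate and may form an arbitrary compact set. For $C^{1,1}$ boundaries the error is $O(k^{-1}\log k\;J(k))$. The same formula holds for Neumann conditions (Theorem \ref{neumann}), and it becomes false if $C^1$ is weakened to Lipschitz (Remark \ref{cones}).

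Laplace's method turns \eqref{intro main} into \eqref{FS} and also gives a converse. For boundaries that are $C^2$ near $\cB$, the function $e^{2\delta k}\Xi(\rmi k)$ stays bounded if and only if all shortest orbits are non-degenerate (Corollary \ref{C2}). For analytic boundaries the leading term is always a multiple of $\kappa^\theta(\log\kappa)^me^{-2\delta\kappa}$ (Corollary \ref{analytic}).

With no regularity at all we determine the order of $\Xi$, though not the leading constant. For arbitrary disjoint compact sets $K_j$ with equilibrium measures $\mu_{j,k}$ for $\Delta+k^2$, Theorem \ref{compact} gives
$$
-\Xi(\rmi k)\asymp k^{d-3}\sum_{i<j}\iint e^{-2k|x-y|}\der\mu_{i,k}(x)\der\mu_{j,k}(y),\qquad k\to\infty,
$$
together with the optimal universal bound $\Xi(\lambda)=O(|\lambda|^{\frac{d-1}2}e^{-2\delta\Im\lambda})$ in sectors.

The proof of \eqref{FS} in \cite{FS} rests on the wave trace formula of Duistermaat, Guillemin and Melrose. Ours uses no microlocal analysis. As in the multiple scattering expansions of the physics literature \cite{KK}, $\Xi$ is dominated by a single round trip between two obstacles. We write this term as the energy of a solution of a boundary value problem in the two variables $(x,y)$, and approximate that solution by the free Green's function times two explicit cutoffs. There is a precedent for one obstacle in Ikehata's enclosure method \cite{Ik1,Ik2}. There the energy of a reflected solution of $(\Delta+k^2)u=0$ is compared with a Laplace integral over the obstacle, by means of a reflection argument of Lax and Phillips. We replace the reflection by multiplication with $e^{-2\kappa\dist(\cdot,\Omega_j)}$, which requires no curvature.

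\subsection{Casimir effect}
The Casimir energy of a scalar field of mass $m$ is $\frac1{2\pi}\int_m^\infty k(k^2-m^2)^{-1/2}\,\Xi(\rmi k)\der k$, see \cite{HSW,HS}. If $G_k$ is the Green's function of $\Delta+k^2$, then \eqref{intro main} says that
$$
\Xi(\rmi k)\sim-16k^4\sum_{i<j}\int_{\Omega_i}\int_{\Omega_j}G_k(x-y)^2\der y\der x .
$$
For large mass the energy is therefore asymptotic to a sum of two-point interactions over the volumes of the obstacles. Pairwise summation of this kind is a standard approximation for dilute media, and is known to be inaccurate for perfect reflectors and massless fields \cite{BCLR}.

\subsection{Wave-trace invariants}
For smooth boundaries, the wave trace near a transversally reflected orbit can be represented by oscillatory integrals \cite{GM,Z}, and particular degenerate orbits have been analysed, for example in \cite{Ika,Po}. In general a length need not produce a singularity of the expected strength: Koval and Vig \cite{KV} construct cancellations to arbitrarily high order. It is asked in \cite[Section 3]{FS} which lengths belong to the singular support of the relative wave trace. Theorem \ref{wave} shows that $2\delta$ always does, and describes the singularity by the distribution of distances between the obstacles. We make no claim about longer orbits.

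\subsection{Conventions and notation}
The parameter $\kappa$ ranges over
$$\fP=\{\kappa\in\mathbb C\mid k=\Re\kappa\geq k_0,\ |\kappa|\leq k^2\},$$
with $k_0$ large. For quantities depending on $\kappa$, both $A\lesssim B$ and $A=O(B)$ mean $|A|\leq C(|\kappa|/k)^nB$, with $C$ and $n$ depending only on the obstacles. In particular $\kappa=O(k)$. In a sector $k>\epsilon|\kappa|$ this is the usual meaning, and all but a bounded part of the sector lies in $\fP$. The dot product of complex vectors is bilinear, $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and $|A|$ is the Lebesgue measure of a set $A$.

\section{The determinant in terms of projections}\label{sec proj}

Let $K_1,\dots,K_N$ be disjoint non-empty compact sets with least mutual distance $\delta$. In the setting of the introduction $K_j=\overline{\Omega_j}$. Put $\rho_j=\dist(\cdot,K_j)$ and $B_j=\{\rho_j\leq\delta/4\}$. Fix $\eta_j\in C_0^\infty(\{\rho_j<\delta/4\})$ with $0\leq\eta_j\leq1$ and $\eta_j=1$ on $\{\rho_j\leq\delta/8\}$. For $i\neq j$ and $(x,y)\in B_i\times B_j$ we write
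$$
\omega=\frac{y-x}{|y-x|},\qquad g=k^{\frac{d-3}2}e^{-k|x-y|}.
$$
Let $G=G_\kappa$ be the decaying fundamental solution of $\Delta+\kappa^2$. The large argument expansion of the Hankel function gives, on $B_i\times B_j$,
\begin{equation}\label{G}
G(x-y)=\frac1{2\kappa}\Big(\frac{\kappa}{2\pi|x-y|}\Big)^{\frac{d-1}2}e^{-\kappa|x-y|}\big(1+O(k^{-1})\big).
\end{equation}
The expansion may be differentiated, so a derivative $F$ of $G(x-y)$ of fixed order $n\geq0$ satisfies
\begin{equation}\label{dG}
F=O(k^ng),\qquad\nabla_xF-\kappa\omega F=O(k^ng),\qquad\nabla_yF+\kappa\omega F=O(k^ng).
\end{equation}

On $\cX=H^1(\R^d)$ we use the notation
$$
Du=(\nabla u,\kappa u),\qquad\|u\|=\|Du\|_{L^2},\qquad a(u,v)=\int Du\cdot Dv .
$$
Then $|a(u,v)|\leq\|u\|\|v\|$ and $\Re(\bar\kappa\,a(u,\bar u))=k\|u\|^2$. Let $\cZ_j$ be the closure of $C_0^\infty(\R^d\setminus K_j)$ in $\cX$. It consists of the functions whose quasi-continuous version vanishes quasi-everywhere on $K_j$ \cite[Chapter 2]{FOT}. Let
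$$\cH_j=\{u\in\cX\mid a(u,v)=0\text{ for all }v\in\cZ_j\}$$
be the space of solutions of $(\Delta+\kappa^2)u=0$ off $K_j$. By the Lax--Milgram lemma $\cX=\cH_j\oplus\cZ_j$, and the projection $\Pi_j$ onto $\cH_j$ along $\cZ_j$ satisfies
\begin{equation}\label{LM}
\|(1-\Pi_j)u\|\leq\frac{|\kappa|}k\sup_{v\in\cZ_j,\ \|v\|=1}|a(u,v)|,\qquad\|\Pi_j\|\lesssim1 .
\end{equation}
It is symmetric with respect to $a$, and orthogonal if $\kappa$ is real.

The Hilbert space $\cX\otimes\cX$ consists of functions $U(x,y)$, has the norm $\|U\|=\|D_xD_yU\|_{L^2}$, and carries the bilinear form $\ba(U,U')=\iint D_xD_yU\cdot D_xD_yU'$. A \emph{cutoff} for $K_j$ is a bounded function $\chi_j\in H^1(\R^d)$ supported in $B_j$ such that $\chi_j-\eta_j\in\cZ_j$. For example, any Lipschitz function supported in $B_j$ and equal to one on $K_j$ is a cutoff.

\begin{lemma}\label{round}
Let $i\neq j$, let $\chi_i,\chi_j$ be cutoffs, and put $U=\chi_i(x)G(x-y)\chi_j(y)$ and $\bP=\Pi_i\otimes\Pi_j$. Then $\Pi_i\Pi_j$ is trace-class,
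\begin{equation}\label{HSbound}
\|\Pi_i\Pi_j\|_2^2\lesssim\iint g^2\,|D\chi_i(x)|^2\,|D\chi_j(y)|^2\der x\der y,
\end{equation}
and $\tau_{ij}=\Tr(\Pi_i\Pi_j\Pi_i)$ satisfies
\begin{equation}\label{tau}
|\tau_{ij}-\ba(U,U)|\leq\|(1-\bP)U\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $W\in\cX\otimes\cX$ define an operator on $\cX$ by $(\hat Wu)(x)=a(W(x,\cdot),u)$, and let $W^t(x,y)=W(y,x)$. Then $\|\hat W\|_2\leq\|W\|$. Moreover $\Pi_i\hat W\Pi_j=\widehat{\bP W}$ and $\Tr(\hat W\,\widehat{W^t})=\ba(W,W)$, as one checks on finite sums of elementary tensors.

If $u\in\cH_j$, then $m=(\Delta+\kappa^2)u$ is supported in $K_j$ and $u=G*m$. So $u$ is smooth near $B_i$, and for $x\in B_i$
$$
u(x)=a\big(u,\eta_jG(x-\cdot)\big)=a\big(u,\chi_jG(x-\cdot)\big),
$$
because the two test functions differ by an element of $\cZ_j$. Thus $\hat Uu=\chi_iu$. Since $u-\chi_iu\in\cZ_i$, we obtain
$$\Pi_i\Pi_j=\Pi_i\hat U\Pi_j=\widehat{\bP U}.$$
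With the cutoffs $\eta_i,\eta_j$ the operator $\hat U$ has a smooth compactly supported kernel, so $\Pi_i\Pi_j$ is trace-class. By \eqref{dG} we have $|D_xD_yU|\lesssim g\,|D\chi_i|\,|D\chi_j|$, which gives \eqref{HSbound}.

In the same way $\Pi_j\Pi_i$ is the operator associated with $(\bP U)^t$. Hence $\tau_{ij}=\ba(\bP U,\bP U)$. As $\bP$ is an $\ba$-symmetric projection, this equals $\ba(U,U)-\ba((1-\bP)U,(1-\bP)U)$.
\end{proof}

Define a trace-class operator $T$ on $\bigoplus_j\cH_j$ by $(Tu)_i=\sum_{j\neq i}\Pi_iu_j$. Its diagonal blocks vanish, and therefore
\begin{equation}\label{T}
\Tr T=0,\qquad\Tr T^2=2\sum_{i<j}\tau_{ij},\qquad\|T\|_2^2\leq\sum_{i\neq j}\|\Pi_i\Pi_j\|_2^2 .
\end{equation}

\begin{proposition}\label{ident}
If $K_j=\overline{\Omega_j}$ with $\Omega$ Lipschitz, then $\det(Q_{\rmi\kappa}\tilde Q_{\rmi\kappa}^{-1})=\det(1+T)$.
\end{proposition}

\begin{proof}
Let $\cZ_j^\partial$, $\cH_j^\partial\subset\cH_j$ and $\Pi_j^\partial$ be the objects associated with $\partial\Omega_j$ in place of $K_j$. The trace map $\gamma_j:\cX\to H^{1/2}(\partial\Omega_j)$ is onto and has kernel $\cZ_j^\partial$. It thus restricts to an isomorphism on $\cH_j^\partial$. The inverse is $S_jQ_{jj}^{-1}$, where $S_j$ is the single layer potential and $Q_{ij}=\gamma_iS_j$; see \cite{McL}. The $(i,j)$ block of $Q\tilde Q^{-1}$ is therefore $\gamma_i\gamma_j^{-1}=\gamma_i\Pi_i^\partial\gamma_j^{-1}$.

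Let $u\in\cH_j$ and $i\neq j$. Then $\Pi_iu$ has the same trace on $\partial\Omega_i$ as $u$, and it equals $u$ in $\Omega_i$, so it solves the equation off $\partial\Omega_i$. Hence $\Pi_iu=\Pi_i^\partial u$. It follows that $T$ maps into $\bigoplus_j\cH_j^\partial$, so the determinant of $1+T$ can be computed on this subspace. There $1+T$ is conjugate to $Q\tilde Q^{-1}$.
\end{proof}

\section{Bounds for arbitrary obstacles}

We begin by estimating how many pairs of points can come close to realising the distance between two sets.

\begin{lemma}\label{volume}
Let $A\subset B_i$ and $A'\subset B_j$ be compact, with $\dist(A,A')\geq\ell$ for some $\ell\in[\delta/2,\delta]$. Then
$$\int_A\int_{A'}e^{-2k|x-y|}\der y\der x\leq Ck^{-\frac{d+3}2}e^{-2k\ell},$$
with $C$ independent of $A$, $A'$, $\ell$ and $k$.
\end{lemma}

\begin{proof}
It suffices to show that the pairs with $|x-y|\leq\ell+t$ form a set of measure at most $Ct^{(d+3)/2}$, and we may assume $t<\delta/4$. We use the coordinates $z=(x+y)/2$ and $v=(y-x)/2$.

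For such a pair $|\dist(z,A)-\ell/2|\leq t/2$. Kneser's inequality \cite{Kn} states that
$$|\{\dist(\cdot,A)<R\}|\leq(R/r)^d\,|\{\dist(\cdot,A)<r\}|,\qquad 0<r\leq R.$$
(For finite $A$, contract each Voronoi cell towards its centre; in general, exhaust a countable dense subset of $A$.) Consequently $z$ lies in a set of measure at most $Ct$.

Now fix $z$. If $v$ and $v'$ both occur, then $|v+v'|=|(z+v')-(z-v)|\geq\ell$, and so
$$|v-v'|^2=2|v|^2+2|v'|^2-|v+v'|^2\leq(\ell+t)^2-\ell^2\leq Ct.$$
Thus $v$ lies in a subset of diameter $C\sqrt t$ of the shell $\ell\leq2|v|\leq\ell+t$. Such a set has measure at most $Ct^{(d+1)/2}$.
\end{proof}

Take the cutoffs $(1-k\rho_j)_+$ in \eqref{HSbound} and apply the lemma to the $1/k$-neighbourhoods of $K_i$ and $K_j$, with $\ell=\delta-2/k$. This gives
\begin{equation}\label{small}
\|T\|_2^2\lesssim k^{\frac{d-1}2}e^{-2\delta k}.
\end{equation}
We choose $k_0$ so large that $\|T\|_2\leq1/4$ on $\fP$. For general compact sets we \emph{define} $\Xi(\rmi\kappa)$ on $\fP$ as the principal logarithm of $\det(1+T)$. By Proposition \ref{ident} and \eqref{small} this agrees with the earlier definition in the Lipschitz case. The power series of the logarithm, \eqref{T} and the bound $|\Tr T^n|\leq\|T\|_2^n$ for $n\geq 2$ show that
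\begin{equation}\label{series}
|\Xi(\rmi\kappa)|\leq\|T\|_2^2,\qquad\Big|\Xi(\rmi\kappa)+\sum_{i<j}\tau_{ij}\Big|\leq\|T\|_2^3 .
\end{equation}

\begin{proposition}\label{lower}
Let $k\geq k_0$ and let $m_j$ be finite positive measures on $K_j$ with $G_k*m_j\leq1$. Then
$$-\Xi(\rmi k)\geq\frac12\sum_{i<j}\iint G_k(x-y)^2\der m_i(x)\der m_j(y).$$
\end{proposition}

\begin{proof}
For $\kappa=k$ the projections are orthogonal, so $\tau_{ij}=\|\Pi_i\Pi_j\|_2^2$ and $\|T\|_2^2=2\sum_{i<j}\tau_{ij}$. By \eqref{series}, $-\Xi(\rmi k)\geq\frac12\sum_{i<j}\tau_{ij}$. Schur's test gives
$$
\|G_k*(\phi m_j)\|^2=\iint G_k(x-x')\phi(x)\overline{\phi(x')}\der m_j(x)\der m_j(x')\leq\|\phi\|^2_{L^2(m_j)} .
$$
So $E_j\phi=G_k*(\phi m_j)$ is a contraction from $L^2(m_j)$ to $\cH_j$. The operator $E_i^*E_j=E_i^*\Pi_i\Pi_jE_j$ has the kernel $G_k(x-y)$, and $\|E_i^*E_j\|_2^2\leq\tau_{ij}$.
\end{proof}

The equilibrium measure $\mu_{j,k}$ is the finite positive measure on $K_j$ whose potential $p_j=G_k*\mu_{j,k}$ lies in $H^1$, satisfies $0\leq p_j\leq1$, and equals one quasi-everywhere on $K_j$. Its mass is the capacity of $K_j$. For quasi-continuous $v\in H^1$ one has $\int(\nabla p_j\cdot\nabla v+k^2p_jv)=\int v\der\mu_{j,k}$. See \cite[Chapter 2]{FOT} for these facts. Put
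$$
\cC(k)=k^{d-3}\sum_{i<j}\iint e^{-2k|x-y|}\der\mu_{i,k}(x)\der\mu_{j,k}(y).
$$

\begin{theorem}\label{compact}
For arbitrary disjoint compact sets $K_1,\dots,K_N$ there is $c>0$ such that, on $\fP$,
$$
|\Xi(\rmi\kappa)|\lesssim\cC(k)\lesssim k^{\frac{d-1}2}e^{-2\delta k},\qquad-\Xi(\rmi k)\geq c\,\cC(k).
$$
\end{theorem}

\begin{proof}
The lower bound follows from Proposition \ref{lower} and \eqref{G}. Together with \eqref{small} and \eqref{series} it gives the estimate for $\cC(k)$.

For the remaining bound fix $y$, let $w(x)=e^{-2k|x-y|}$, and test the equation for $p=p_i$ with $wp^3$:
$$
\int\big(3wp^2|\nabla p|^2+p^3\nabla w\cdot\nabla p+k^2wp^4\big)\leq\int w\der\mu_{i,k}.
$$
Since $|\nabla w|\leq2kw$, the middle term is at most $2wp^2|\nabla p|^2+\frac12k^2wp^4$ in absolute value. Hence the cutoff $\chi_i=\eta_ip_i^2$ satisfies
$$
\int w|D\chi_i|^2\lesssim\int w\big(p^2|\nabla p|^2+\tfrac12k^2p^4\big)\leq\int w\der\mu_{i,k}.
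$$
Using this in \eqref{HSbound}, first in $x$ and then in $y$, we get $\|T\|_2^2\lesssim\cC(k)$. Now apply \eqref{series}.
\end{proof}

\begin{corollary}
Suppose that, for each $j$, every ball centred in $K_j$ meets $K_j$ in a set of positive capacity. Then $k^{-1}\log(-\Xi(\rmi k))\to-2\delta$ as $k\to\infty$.
\end{corollary}

\begin{proof}
Let $q_1\in K_i$ and $q_2\in K_j$ be at distance $\delta$. Take the equilibrium measures, for $\Delta+1$, of the parts of $K_i$ and $K_j$ within distance $r$ of these points. They are non-zero, and Proposition \ref{lower} applies to them because $G_k\leq G_1$ for $k\geq1$. So the lower limit is at least $-2\delta-4r$, for every $r>0$. Theorem \ref{compact} bounds the upper limit.
\end{proof}

From now on $K_j=\overline{\Omega_j}$ with $\Omega$ Lipschitz, and we fix the cutoffs
$$\chi_j=\eta_j\,e^{-2\kappa\rho_j}.$$
They satisfy $|D\chi_j|\lesssim ke^{-2k\rho_j}$. On $B_i\times B_j$ define
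$$s=s(x,y)=|x-y|-\delta+2\rho_i(x)+2\rho_j(y).$$
If $\hat x\in K_i$ and $\hat y\in K_j$ are nearest points to $x$ and $y$, the triangle inequality gives
\begin{equation}\label{s}
s\geq\big(|\hat x-\hat y|-\delta\big)+\rho_i(x)+\rho_j(y),
\end{equation}
and all three terms on the right are non-negative.

\begin{theorem}\label{lip}
For Lipschitz obstacles there are $c,C>0$ such that $ck^{1-d}\leq J(k)\leq Ck^{\frac{d-1}2}$ and, on $\fP$,
$$
|\Xi(\rmi\kappa)|\leq\|T\|_2^2\lesssim e^{-2\delta k}J(k),\qquad-\Xi(\rmi k)\geq c\,e^{-2\delta k}J(k).
$$
\end{theorem}

\begin{proof}
A ball of radius $1/k$ centred in $K_j$ meets $\Omega_j$ in a set of measure at least $ck^{-d}$. Applied at two points at distance $\delta$, this gives the lower bound for $J$. The upper bound is Lemma \ref{volume}. The lower bound for $-\Xi$ is Proposition \ref{lower} with $\der m_j=k^2\mathbf 1_{\Omega_j}\der x$.

In view of \eqref{HSbound} it remains to prove
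\begin{equation}\label{collar}
k^{d+1}\sum_{i<j}\int_{B_i}\int_{B_j}e^{-2ks}\der y\der x\leq CJ(k).
\end{equation}
If $|x'-\hat x|\leq1/k$, then $|x'-y|+|x-x'|\leq|x-y|+2\rho_i(x)+2/k$. Averaging over such $x'\in\Omega_i$ gives
$$
e^{-2k(|x-y|+2\rho_i(x))}\leq Ck^d\int_{\Omega_i}e^{-2k|x'-y|}e^{-2k|x-x'|}\der x' .
$$
The integral of the right-hand side over $x$ is at most $C\int_{\Omega_i}e^{-2k|x'-y|}\der x'$. The same argument in $y$ proves \eqref{collar}.
\end{proof}

\section{The function $\Xi$ for $C^1$ obstacles}\label{sec C1}

In this section $\Omega$ is Lipschitz, and near each point of $\cB$ it is the region below the graph of a $C^1$ function. This assumption enters only through the following lemma.

\begin{lemma}\label{angle}
There is a bounded non-decreasing function $\sigma$ with $\sigma(t)\to0$ as $t\to0$ such that
$$|\nabla\rho_i(x)-\omega|\leq\sigma(s(x,y))$$
for $i\neq j$, all $y\in B_j$ and almost all $x\in B_i\setminus K_i$. If $\partial\Omega$ is $C^{1,\alpha}$ near $\cB$, $0<\alpha\leq1$, one can take $\sigma(t)=Ct^{\alpha/(1+\alpha)}$.
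\end{lemma}

\begin{proof}
Only small $s$ matters. By \eqref{s} and compactness $\hat x$ is then close to $\cB$. At a point of differentiability, $\nabla\rho_i(x)=(x-\hat x)/\rho_i(x)$ is the outer unit normal $\nu$ at $\hat x$. Let $z=\hat y-\hat x$ and $\hat\omega=z/|z|$. Since $|\omega-\hat\omega|\leq Cs$, it is enough to estimate $\theta=|\nu-\hat\omega|$, which we may assume positive.

Let $\mathfrak m$ be a common modulus of continuity for the gradients of finitely many graph functions covering $\cB$. There is $t_0>0$ such that $\hat x+te\in K_i$ whenever $0<t\leq t_0$, $|e|=1$ and $e\cdot\nu\leq-\mathfrak m(t)$. The unit vector $e=(\hat\omega-\nu)/\theta$ has $e\cdot\nu=-\theta/2$ and $e\cdot\hat\omega=\theta/2$. Let $t=t(\theta)$ be the largest number with $t\leq\min(t_0,\delta\theta/2)$ and $\mathfrak m(t)\leq\theta/2$. Then $\hat x+te\in K_i$, and hence
$$
\delta\leq|z-te|\leq|z|-\frac{t\theta}2+\frac{t^2}{2\delta}\leq\delta+s-\frac{t\theta}4 .
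$$
So $\theta\,t(\theta)\leq4s$. The function $t(\theta)$ is positive and non-decreasing, and in the H\"older case it is at least $c\theta^{1/\alpha}$. Both claims follow.
\end{proof}

The next lemma contains the two estimates on which the main theorem rests. The first says that $\chi_if$ nearly solves the equation off $K_i$ when $f$ behaves like $e^{\kappa\omega\cdot x}$. The second converts an integral over the exterior into one over the obstacle.

\begin{lemma}\label{one}
Fix $y\in B_j$, write $\chi=\chi_i$, $\rho=\rho_i$, $\sigma=\sigma(s(x,y))$, and let $b\geq0$ be a continuous function on $B_i$. Let $f$ and $F$ be smooth near $B_i$.
\begin{enumerate}
\item If $(\Delta+\kappa^2)f=0$, then $a(\chi f,\chi f)=\int(\nabla\chi\cdot\nabla\chi)f^2$. If in addition $f=O(b)$ and $\nabla f-\kappa\omega f=O(b)$, then
$$\|(1-\Pi_i)(\chi f)\|^2\lesssim\int_{B_i}(k\sigma+1)^2e^{-4k\rho}\,b^2\der x .$$
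\item If $F=O(b)$ and $\nabla F-2\kappa\omega F=O(b)$, then
$$\int(\nabla\chi\cdot\nabla\chi)F\der x=4\kappa^2\int_{\Omega_i}F\der x+O\Big(\int_{B_i}(k^2\sigma^2+k)e^{-4k\rho}\,b\der x\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nabla\chi=0$ almost everywhere on $K_i$. Off $K_i$ we have $|\nabla\rho|=1$ and $\nabla\chi=-2\kappa\chi\nabla\rho+O(e^{-2k\rho})$. Lemma \ref{angle} and the identity $\omega\cdot\nabla\rho=1-\frac12|\omega-\nabla\rho|^2$ give, almost everywhere on $B_i\setminus K_i$,
\begin{align}
\be:=\nabla\chi+2\kappa\chi\omega&=O\big((k\sigma+1)e^{-2k\rho}\big),\label{e1}\\
\omega\cdot\nabla\chi+2\kappa\chi&=O\big((k\sigma^2+1)e^{-2k\rho}\big),\label{e2}\\
\nabla\chi\cdot\nabla\chi-4\kappa^2\chi^2&=O\big(ke^{-4k\rho}\big).\label{e3}
\end{align}

(1) For $v\in\cX$ the equation for $f$ gives $a(f,\chi v)=0$. Subtracting this from $a(\chi f,v)$ yields
\begin{equation}\label{green}
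a(\chi f,v)=\int\nabla\chi\cdot(f\nabla v-v\nabla f).
\end{equation}
The choice $v=\chi f$ proves the first claim. Now let $v\in C_0^\infty(\R^d\setminus K_i)$. We insert $\nabla\chi=\be-2\kappa\chi\omega$ in \eqref{green} and integrate the term $\chi f\,\omega\cdot\nabla v$ by parts. The terms of order $\kappa^2$ cancel, leaving
$$
a(\chi f,v)=\int\be\cdot(f\nabla v-v\nabla f)+2\kappa\int v\,\big(f\,\omega\cdot\be+2\chi\,\omega\cdot(\nabla f-\kappa\omega f)+\chi f\Div\omega\big).
$$
By \eqref{e1} and the assumptions on $f$,
\begin{equation}\label{resid}
|a(\chi f,v)|\lesssim\int_{B_i}(k\sigma+1)e^{-2k\rho}\,b\,|Dv|\der x .
\end{equation}
The Cauchy--Schwarz inequality and \eqref{LM} give the second claim.

(2) The vector field $\chi^2F\omega$ is Lipschitz with compact support, so the integral of its divergence vanishes. By the assumptions on $F$ and by \eqref{e2},
$$
0=2\kappa\int_{\R^d}\chi^2F-4\kappa\int_{\R^d\setminus K_i}\chi^2F+O\Big(\int_{B_i}(k\sigma^2+1)e^{-4k\rho}\,b\Big).
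$$
Since $\chi=1$ on $K_i$ and $|\partial\Omega_i|=0$, this says that
$$\int_{\R^d\setminus K_i}\chi^2F=\int_{\Omega_i}F+O\Big(\int_{B_i}(\sigma^2+k^{-1})e^{-4k\rho}\,b\Big).$$
Multiply by $4\kappa^2$ and use \eqref{e3}.
\end{proof}

Both lemmas also hold with the roles of $x$ and $y$ exchanged, which replaces $\omega$ by $-\omega$. Recall $J$ and $c_\delta$ from \eqref{J}.

\begin{theorem}\label{main}
Let $\partial\Omega$ be Lipschitz, and $C^1$ near $\cB$. There is a function $\varepsilon$ with $\varepsilon(k)\to0$ as $k\to\infty$ such that
$$
e^{2\delta\kappa}\,\Xi(\rmi\kappa)=-c_\delta J(\kappa)+O\big(\varepsilon(k)J(k)\big),\qquad\kappa\in\fP .
$$
If $\partial\Omega$ is $C^{1,\alpha}$ near $\cB$ and $\beta=2\alpha/(1+\alpha)$, one can take $\varepsilon(k)=(k^{-1}\log k)^\beta$, and the remainder is also $O(k^{-\beta}J(k/2))$.
\end{theorem}

\begin{proof}
All errors will be controlled by
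$$
\cE(k)=k^{d+1}\sum_{i<j}\int_{B_i}\int_{B_j}\big(\sigma(s)^2+s+k^{-1}\big)e^{-2ks}\der y\der x .
$$
Fix $i<j$ and let $U$ be as in Lemma \ref{round}. Note that $g^2e^{-4k\rho_i(x)-4k\rho_j(y)}=k^{d-3}e^{-2\delta k}e^{-2ks}$.

We first estimate the right-hand side of \eqref{tau}. For almost every $y$, each component of $D_yU(\cdot,y)$ has the form $\chi_if$, where $f$ is a component of $D_y(\chi_j(y)G(\cdot-y))$. By \eqref{dG}, $f$ satisfies the assumptions of Lemma \ref{one}(1) with $b=ke^{-2k\rho_j(y)}g$. Integration over $y$ gives
$$\|((1-\Pi_i)\otimes1)U\|^2\lesssim e^{-2\delta k}\cE(k).$$
By symmetry the same bound holds for $(1\otimes(1-\Pi_j))U$. Since
$$1-\bP=(1-\Pi_i)\otimes1+(\Pi_i\otimes1)\big(1\otimes(1-\Pi_j)\big),$$
we conclude that $\tau_{ij}=\ba(U,U)+O(e^{-2\delta k}\cE(k))$.

Next we compute $\ba(U,U)$. The identity in Lemma \ref{one}(1), applied first in $x$ and then in $y$, gives
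\begin{equation}\label{aUU}
\ba(U,U)=\iint(\nabla\chi_i\cdot\nabla\chi_i)(x)\,(\nabla\chi_j\cdot\nabla\chi_j)(y)\,G(x-y)^2\der x\der y .
\end{equation}
Apply Lemma \ref{one}(2) with $F=G^2$ and $b=g^2$, first in $x$ for fixed $y\in B_j$ and then in $y$ for fixed $x\in\Omega_i$. The result is
$$
\ba(U,U)=16\kappa^4\int_{\Omega_i}\int_{\Omega_j}G(x-y)^2\der y\der x+O\big(e^{-2\delta k}\cE(k)\big).
$$
On $\Omega_i\times\Omega_j$ we have $|x-y|=\delta+s$, so by \eqref{G}
$$16\kappa^4G(x-y)^2=c_\delta\,\kappa^{d+1}e^{-2\kappa|x-y|}\big(1+O(s+k^{-1})\big).$$
By Theorem \ref{lip}, $e^{2\delta k}\|T\|_2^3\lesssim e^{-\delta k}J(k)^{3/2}\lesssim k^{-1}J(k)\leq\cE(k)$. Summing over $i<j$ and using \eqref{series}, we arrive at
$$e^{2\delta\kappa}\,\Xi(\rmi\kappa)=-c_\delta J(\kappa)+O(\cE(k)).$$

It remains to bound $\cE$. Let $s_k=(d+1)k^{-1}\log k$. By \eqref{collar}, the region $s\leq s_k$ contributes at most $C(\sigma(s_k)^2+s_k)J(k)$. The region $s>s_k$ contributes at most $Ck^{-d-1}\leq Ck^{-2}J(k)$. So we can take $\varepsilon(k)=\sigma(s_k)^2+s_k$. In the H\"older case this is at most $Cs_k^\beta$, and moreover
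$$(\sigma(s)^2+s+k^{-1})e^{-2ks}\leq Ck^{-\beta}e^{-ks}.$$
The last assertion now follows from \eqref{collar} with $k/2$ in place of $k$.
\end{proof}

We now evaluate $J$ in the main cases. A shortest orbit $\gamma$ is a pair of points $q_1\in\partial\Omega_i$, $q_2\in\partial\Omega_j$, $i<j$, at distance $\delta$. The segment between them is normal to both boundaries. Choose coordinates with $q_1=0$ and $q_2=(0,\delta)\in\R^{d-1}\times\R$. Nearby points of $\Omega_i$ and $\Omega_j$ are
\begin{equation}\label{coord}
x=(u_1,-f_1(u_1)-t_1),\qquad y=(u_2,\delta+f_2(u_2)+t_2),\qquad t_1,t_2>0,
\end{equation}
where $f_1$, $f_2$ and their gradients vanish at zero. These coordinates preserve volume. The orbit is called degenerate if $\det(I-P_\gamma)=0$.

\begin{corollary}\label{C2}
Let $\partial\Omega$ be $C^2$ near $\cB$.
\begin{enumerate}
\item If all shortest orbits are non-degenerate, they are finite in number and \eqref{FS} holds. If in addition $\partial\Omega$ is smooth near $\cB$, the remainder in \eqref{FS} is $O(|\lambda|^{-1}e^{-2\delta\Im\lambda})$.
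\item If some shortest orbit is degenerate, then $e^{2\delta k}\,\Xi(\rmi k)\to-\infty$ as $k\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A_l$ be the Hessian of $f_l$ at zero and $u=(u_1,u_2)$. In the coordinates \eqref{coord},
$$
|x-y|-\delta=t_1+t_2+\tfrac12Hu\cdot u+o(|u|^2+t_1+t_2),\qquad H=\begin{pmatrix}A_1+\delta^{-1}&-\delta^{-1}\\-\delta^{-1}&A_2+\delta^{-1}\end{pmatrix}.
$$
Here $H\geq0$ by minimality, and $\det H=\delta^{1-d}\det(A_1+A_2+\delta A_1A_2)$. In terms of transversal position and velocity, $P_\gamma=LR_2LR_1$ with the free flight $L=\left(\begin{smallmatrix}I&\delta I\\0&I\end{smallmatrix}\right)$ and the reflections $R_l=\left(\begin{smallmatrix}I&0\\2A_l&I\end{smallmatrix}\right)$. Since
$$(LR_1)^{-1}-LR_2=-2\begin{pmatrix}\delta A_2&\delta I\\A_1+A_2&-\delta A_1\end{pmatrix},$$
we recover Hill's formula $|\det(I-P_\gamma)|=(2\delta)^{2(d-1)}\det H$. So $\gamma$ is non-degenerate exactly when $H>0$.

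If $H>0$ for all shortest orbits, they are isolated and hence finite in number. Pairs $(x,y)$ outside small neighbourhoods of them contribute an exponentially small amount to $J$. Near $\gamma$ we rescale $u$ by $|\kappa|^{-1/2}$ and $t_l$ by $|\kappa|^{-1}$. By dominated convergence, the contribution to $c_\delta J(\kappa)$ tends, uniformly in sectors, to
$$
c_\delta\,\kappa^{d+1}(2\kappa)^{-2}(\pi/\kappa)^{d-1}(\det H)^{-1/2}=|\det(I-P_\gamma)|^{-1/2}.
$$
For smooth $f_l$, Laplace's method gives this with an error $O(|\kappa|^{-1})$. As $J(k)$ is bounded, Theorem \ref{main} proves (1).

If $\det H=0$ for some orbit, the same rescaling and Fatou's lemma give $\liminf J(k)\geq\frac14\int e^{-Hu\cdot u}\der u=\infty$. This proves (2).
\end{proof}

In general $J$ is a Laplace transform:
\begin{equation}\label{V}
J(\kappa)=2\kappa^{d+2}\int_0^\infty e^{-2\kappa t}V(t)\der t,\qquad V(t)=\sum_{i<j}\big|\{(x,y)\in\Omega_i\times\Omega_j\mid|x-y|\leq\delta+t\}\big| .
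\end{equation}

\begin{corollary}\label{analytic}
If $\partial\Omega$ is real-analytic near $\cB$, there are $c>0$, a rational $\theta\in[0,\frac{d-1}2]$ and an integer $m\geq0$ such that, in every sector,
$$\Xi(\rmi\kappa)=-(c+o(1))\,\kappa^\theta(\log\kappa)^m\,e^{-2\delta\kappa}.$$
One has $\theta=m=0$ if and only if all shortest orbits are non-degenerate.
\end{corollary}

\begin{proof}
For small $t$ the sets in \eqref{V} form a bounded subanalytic family. By \cite{CLR}, the volume in such a family is a polynomial in subanalytic functions of $t$ and their logarithms. These functions have Puiseux expansions, and $V>0$ for $t>0$. Hence $V(t)\sim c't^{d+1-\theta}|\log t|^m$ with $c'>0$, $\theta\in\mathbb Q$ and $m\geq 0$ an integer. Insert this in \eqref{V} and apply Theorem \ref{main}. The statements about $\theta$ and $m$ follow from Theorem \ref{lip} and Corollary \ref{C2}.
\end{proof}

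\begin{rem}
Suppose there is a single shortest orbit and $f_1(u)=f_2(u)=|u|^p$ near zero. Let $\Gamma_p=\int_{\R^{d-1}}e^{-|u|^p}\der u$. Rescaling in \eqref{coord} gives
$$
-e^{2\delta\kappa}\,\Xi(\rmi\kappa)\sim\begin{cases}\Gamma_p\,\big(\frac\kappa{4\pi\delta}\big)^{\frac{d-1}2}(4\kappa)^{-\frac{d-1}p},&p>2,\\[4pt]\Gamma_p^2\,\big(\frac\kappa{2\pi\delta}\big)^{d-1}(2\kappa)^{-\frac{2(d-1)}p},&1<p<2.\end{cases}
$$
Together with $p=2$, the exponents of $\kappa$ fill the interval $(1-d,\frac{d-1}2)$. If two obstacles have parallel flat pieces facing each other at distance $\delta$, then $V(t)\geq ct^{(d+3)/2}$ for small $t$. So the exponent $\frac{d-1}2$ in Theorem \ref{compact} is attained.
\end{rem}

\begin{rem}\label{cones}
Theorem \ref{main} fails for Lipschitz obstacles, even convex ones. For $0<\vartheta<1$ let
$$\Omega_1=\{(x',x_d)\mid-1<x_d<-|x'|,\ |x_1|<\vartheta|x_d|\},$$
and let $\Omega_2$ be its mirror image in the plane $x_d=\delta/2$. Then $J(k)\leq C\vartheta^2k^{1-d}$. On the other hand, $2k$ times the surface measure of the hyperplane $x_1=0$ has the potential $e^{-k|x_1|}\leq1$. Restricting this measure to $K_1$ and $K_2$ in Proposition \ref{lower} gives $-\Xi(\rmi k)\geq ck^{1-d}e^{-2\delta k}$ for large $k$. Neither $c$ nor $C$ depends on $\vartheta$, so \eqref{intro main} is false for small $\vartheta$.
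\end{rem}

\section{The first singularity of the relative wave trace}

In this section $\partial\Omega$ is smooth. The relative wave trace $w_\rel(t)$ is the distributional trace of $\mathcal R_f$ for $f(\lambda)=\cos(t\lambda)$. We use two results of \cite[Corollary 3.5 and Section 4]{FS}, neither of which needs convexity: $w_\rel$ is an even tempered distribution that vanishes on $(-2\delta,2\delta)$, and $\rmi\,\Xi'(\lambda)=\int_\R e^{\rmi\lambda|t|}w_\rel(t)\der t$. Let $W=\mathbf 1_{t>0}\,t^{-1}w_\rel$. Integrating the last identity from $\rmi\infty$ gives
\begin{equation}\label{laplace}
\Xi(\rmi\kappa)=-2\int e^{-\kappa t}\,W(t)\der t .
\end{equation}
With $V$ as in \eqref{V}, and $V(t)=0$ for $t\leq0$, put
$$W_0(t)=\frac{c_\delta}2\,\partial_t^{d+2}\big[V(t/2-\delta)\big].$$

\begin{theorem}\label{wave}
For arbitrary smooth obstacles, $w_\rel$ is not an integrable function in any neighbourhood of $2\delta$. In particular $2\delta$ lies in its singular support. If some shortest orbit is degenerate, $w_\rel$ is not a measure in any neighbourhood of $2\delta$. Moreover, for $\phi\in C_0^\infty(\R)$ and $\phi_h(t)=\phi((t-2\delta)/h)$ there is a constant $C_\phi$ such that, for small $h>0$,
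$$
|\langle W-W_0,\phi_h\rangle|\leq C_\phi\,h|\log h|\,J(1/h).
$$
\end{theorem}

\begin{proof}
Suppose that $W$ is a measure near $2\delta$. It is tempered and supported in $[2\delta,\infty)$, so \eqref{laplace} and dominated convergence give $e^{2\delta k}\,\Xi(\rmi k)\to-2W(\{2\delta\})$. By Corollary \ref{C2} this limit is never zero, and it is infinite if some orbit is degenerate. This proves the assertions about integrability and measures.

By \eqref{V} and \eqref{laplace}, the Laplace transform of $W-W_0$ is
$$\Lambda(\kappa)=-\tfrac12\big(\Xi(\rmi\kappa)+c_\delta e^{-2\delta\kappa}J(\kappa)\big).$$
On the line $\Re\kappa=k=1/h$, Fourier inversion gives
$$
\langle W-W_0,\phi_h\rangle=\frac1{2\pi}\int\Lambda(\kappa)\Big(\int e^{\kappa t}\phi_h(t)\der t\Big)\der(\Im\kappa).
$$
The inner integral is at most $C_n\,he^{2\delta k}(|\kappa|/k)^{-n}$ in absolute value, for every $n$. Where $|\kappa|\leq k^2$ we use Theorem \ref{main} with $\alpha=1$. Its constant grows only like a fixed power of $|\kappa|/k$, so this part contributes at most $Ch|\log h|J(1/h)$.

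Where $|\kappa|>k^2$ we use the bound $|\Lambda(\kappa)|\leq C|\kappa|^me^{-2\delta k}$, which holds with some $m$ for every tempered distribution supported in $[2\delta,\infty)$. In this range both $k$ and $|\kappa|^{1/2}$ are at most $|\kappa|/k$. The contribution is thus smaller than any power of $h$, and it is absorbed because $J(1/h)\geq ch^{d-1}$.
\end{proof}

\section{Neumann boundary conditions}

Let $\mathsf N_\lambda$ be the hypersingular operator on $\partial\Omega$, that is, the normal derivative of the double layer potential, and let $\tilde{\mathsf N}_\lambda$ be its block diagonal part. By \cite{HS}, the relative traces for Neumann conditions are governed by $\Xi_{\mathrm{Neu}}(\lambda)=\log\det(\mathsf N_\lambda\tilde{\mathsf N}_\lambda^{-1})$.

\begin{theorem}\label{neumann}
For Lipschitz obstacles $\Xi_{\mathrm{Neu}}(\rmi\kappa)=O(e^{-2\delta k}J(k))$ on $\fP$. Theorem \ref{main} and Corollaries \ref{C2} and \ref{analytic} hold with $\Xi_{\mathrm{Neu}}$ in place of $\Xi$.
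\end{theorem}

\begin{proof}
We work with gradients of solutions. Let $\cX=H(\Div,\R^d)$ and $Du=(\Div u,\kappa u)$ for vector fields $u$. Define $a$, $\cZ_j$, $\cH_j$, $\Pi_j$ and $T$ as in Section \ref{sec proj}, using vector-valued test functions. Then \eqref{LM} holds unchanged. The form $a$ belongs to the operator $-\nabla\Div+\kappa^2$, whose inverse is $m\mapsto\kappa^{-2}(m+\nabla\Div(G*m))$. Off the diagonal its kernel is the symmetric matrix
$$\bG=\kappa^{-2}(\nabla^2G)(x-y)=\omega\omega^{t}\,G(x-y)+O(g/k).$$
Lemma \ref{round} therefore holds, with the same proof, for $U=\chi_i\bG\chi_j$. In \eqref{HSbound}, $D\chi_j$ keeps its scalar meaning. By \eqref{collar} we get $\|T\|_2^2\lesssim e^{-2\delta k}J(k)$.

In the proof of Proposition \ref{ident}, let $\gamma_j$ be the normal trace. It maps $\cX$ onto $H^{-1/2}(\partial\Omega_j)$ with kernel $\cZ_j^\partial$ \cite[Section I.2.2]{GR}. Off $\partial\Omega_j$, an element $u\in\cH_j^\partial$ is the gradient of $\psi=\kappa^{-2}\Div u$. The function $\psi$ is $H^1$ and solves $(\Delta+\kappa^2)\psi=0$ on both sides, and its normal derivative has no jump. So it is a double layer potential \cite{McL}. Conversely, every double layer potential arises in this way. Hence $\gamma_i\gamma_j^{-1}=\mathsf N_{ij}\mathsf N_{jj}^{-1}$, and that proof gives $\det(\mathsf N\tilde{\mathsf N}^{-1})=\det(1+T)$. After enlarging $k_0$, \eqref{series} holds for $\Xi_{\mathrm{Neu}}$, which proves the first assertion.

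It remains to replace Lemma \ref{one}(1). Let $f=\kappa^{-1}\nabla F$, where $(\Delta+\kappa^2)F=0$, $F=O(b)$ and $\nabla F-\kappa\omega F=O(b)$. By \eqref{dG}, the components of $D_y(\chi_j\bG)$ are vector fields in $x$ of this form, with $b=ke^{-2k\rho_j(y)}g$ as before. We have $\Div f=\kappa F$ and $f=\omega F+O(b/k)$. Subtracting $a(f,\chi v)=0$ gives the analogue of \eqref{green},
\begin{equation}\label{greenN}
a(\chi f,v)=\int\big((\nabla\chi\cdot f)\Div v-(\Div f)\,\nabla\chi\cdot v\big).
\end{equation}
Let $v$ be a test field supported off $K_i$. By \eqref{e1}, up to an error bounded by the right-hand side of \eqref{resid}, the last integral equals
$$
-2\kappa\int\chi F\,(\Div v-\kappa\,\omega\cdot v)=2\kappa\int v\cdot\big(F\be+\chi(\nabla F-\kappa\omega F)\big).
$$
This obeys the same bound, so \eqref{resid} holds. As before, $\tau_{ij}=\ba(U,U)+O(e^{-2\delta k}\cE(k))$.

Finally, \eqref{greenN} with $v=\chi f$ gives $a(\chi f,\chi f)=\int(\nabla\chi\cdot f)^2$. Applying this in both variables,
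$$\ba(U,U)=\iint\big(\nabla\chi_i(x)\cdot\bG\,\nabla\chi_j(y)\big)^2\der x\der y .$$
By \eqref{e2} and \eqref{e3}, $(\omega\cdot\nabla\chi)^2=\nabla\chi\cdot\nabla\chi+O((k^2\sigma^2+k)e^{-4k\rho})$ for both cutoffs. Together with the formula for $\bG$, this shows that $\ba(U,U)$ differs from the integral in \eqref{aUU} by $O(e^{-2\delta k}\cE(k))$. The rest of the proof of Theorem \ref{main}, and the proofs of the two corollaries, apply unchanged.
\end{proof}

\end{document}
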